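\documentclass[a4paper]{amsart}

\usepackage{amsfonts,amssymb,amsmath,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{introque}[introthm]{Question}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\catC}{\mathscr{C}}
\newcommand{\veps}{\varepsilon}
\newcommand{\DW}{\mathrm{DW}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\im}{im}

\title[The Algebraic Double Concordance Group]{A Local--Global Principle for Blanchfield Forms and the Algebraic Double Concordance Group}
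\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Blanchfield form of a doubly slice knot is hyperbolic, and for
high-dimensional simple knots the converse holds.
We prove that an integral Blanchfield form is hyperbolic precisely when
its real and $p$-adic completions are hyperbolic and its underlying module
is the sum of a module and its dual.
We then give complete invariants for the algebraic double concordance group
and show that it is isomorphic to
$\Z^\infty\oplus(\Z/2)^\infty\oplus(\Z/4)^\infty$.
For simple knots of odd dimension at least $5$, it follows that double
sliceness is decidable, and that if some connected sum of copies of a knot is
doubly slice, then the sum of four copies is.
\end{abstract}

\section*{Introduction}

A knot $S^n\subseteq S^{n+2}$ is \emph{doubly slice} if it is the equatorial
cross-section of an unknotted $S^{n+1}\subseteq S^{n+3}$. (Our knots are
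piecewise linear and locally flat.) The problem of recognizing such knots goes
back to Fox \cite{Fox}. For $n=2q-1$, Sumners \cite{Sumners} and Kearton
\cite{Kearton} showed that the Blanchfield form of a doubly slice knot is
\emph{hyperbolic}, meaning that it is the direct sum of two totally isotropic
submodules. They also proved the converse when $q\geq 3$ and the knot is
\emph{simple}, i.e., its complement has the homotopy groups of a circle in
degrees less than $q$.

Blanchfield forms modulo hyperbolic forms constitute the \emph{algebraic double
concordance group}, or double Witt group, which we denote by $\DW$. It depends
only on the sign $\veps=(-1)^q$, and it maps onto Levine's algebraic concordance
group $G$. Complete invariants for $G$ have been known since 1969
\cite{Levine_groups,Levine_invariants}.

The double analogue was introduced by Stoltzfus \cite{Stoltzfus}, who showed
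that it is much larger than $G$. Hyperbolic Blanchfield forms were further
studied by Bayer-Fluckiger and Stoltzfus \cite{BFS} and by Levine
\cite{Levine_hyperbolic}, and Livingston and Meier \cite{LM} examined the knots
with few crossings. With coefficients in a field, the forms are classified by
work of Milnor \cite{Milnor}, and more generally, Orson \cite{Orson_Witt}
computed the double Witt groups of linking forms over Dedekind domains. These
computations do not cover $\Z[t,t^{-1}]$, whose torsion modules need not be sums
of cyclic modules and do not decompose uniquely. As far as we know, neither a
complete set of invariants for $\DW$ nor its isomorphism type has been found.
We provide both, with no restriction on the Alexander module.

\medskip

Following Trotter \cite{Trotter_S,Trotter_modules}, we view a Blanchfield form
as a $\Q$-valued $\veps$-symmetric form on the Alexander module $M$, and call it
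a \emph{knot form}; see Section~\ref{sec:prelim}. It induces a real form
$M_\R=M\otimes\R$ and, for each prime $p$, a unimodular form on the $p$-adic
completion $M_p$, which is a free $\Z_p$-module of finite rank. Every Alexander
module $X$ has a dual $X^*$, and we call $M$ a \emph{double} if it is isomorphic
as a module to $X\oplus X^*$ for some $X$. We begin with a local--global
principle.

\begin{introthm}\label{TH:I}
For a knot form $M$, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $M$ is hyperbolic.
\item $M_\R$ and all the forms $M_p$ are hyperbolic, and the module $M$ is a
double.
\end{enumerate}
\end{introthm}

The condition on the module cannot be omitted (Example~\ref{EX:not-double}).

The local conditions can be expressed by invariants. The form $M_\R$ is
hyperbolic exactly when its \emph{signatures} vanish. There is one signature for
each conjugate pair of roots of the Alexander polynomial $\Delta$ on the unit
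circle and each size of Jordan block. Similarly, $M_p$ has an invariant
$w_Z(M_p)$ for each self-dual indecomposable $p$-adic module $Z$, taking values
in a Witt group $W_Z$ of a finite field. It records the parity of the
multiplicity of $Z$ in $M_p$ and, for certain $Z$ which occur only when
$p\mid\Delta(-1)$, a discriminant. These invariants are defined in
Section~\ref{sec:local}.

\begin{introthm}\label{TH:II}
Two knot forms have the same class in $\DW$ if and only if they have the same
signatures and the same invariants $w_Z$ at every prime $p$.
\end{introthm}

We can also describe the group. Let $\DW(\Z_p)\cong\bigoplus_Z W_Z$ and
$\DW(\Q_p)$ be the double Witt groups with coefficients in $\Z_p$ and $\Q_p$, and
let $T_p$ be the kernel of $\DW(\Z_p)\to\DW(\Q_p)$. Let $\lambda$ range over the
monic irreducible polynomials in $\Z[s]$ with $\lambda(1-s)=\lambda(s)$. Write
$W(E_\lambda)$ for the Witt group of hermitian forms over the number field
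$E_\lambda=\Q[s]/(\lambda)$, with the involution $s\mapsto 1-s$.

\begin{introthm}\label{TH:III}
For either sign $\veps$, there is an exact sequence
\[
0\to\bigoplus_p T_p\to\DW\to
G\oplus\bigoplus_\lambda\bigoplus_{k\geq2}W(E_\lambda)\to0 .
\]
Both $\DW$ and the kernel of $\DW\to G$ are isomorphic to
$\Z^\infty\oplus(\Z/2)^\infty\oplus(\Z/4)^\infty$.
\end{introthm}

Here, the exponent $\infty$ indicates a countably infinite direct sum. In
particular, $\DW$ has no odd torsion and no element of order $8$.

For simple knots, our results have the following geometric meaning. Note that it
concerns double sliceness itself, with no stabilization.

\begin{introcor}\label{CR:knots}
Let $\Sigma$ be a simple $(2q-1)$-knot with $q\geq3$.
\begin{enumerate}[label=(\roman*)]
\item $\Sigma$ is doubly slice if and only if its Alexander module is a double
and its signatures and invariants $w_Z$ vanish. If $\Delta(-1)=\pm1$, then the
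condition on the $w_Z$ is redundant.
\item There is an algorithm which decides from a Seifert matrix of $\Sigma$
whether $\Sigma$ is doubly slice.
\item The connected sum of $n$ copies of $\Sigma$ is doubly slice for some
$n\geq1$ if and only if the signatures of $\Sigma$ vanish. The least such $n$ is
then $1$, $2$ or $4$.
\end{enumerate}
\end{introcor}

For classical knots and for knots that are not simple, we determine only the
obstruction carried by the Blanchfield form. We do not know the answer to:

\begin{introque}
Is the torsion in the double concordance group of all $n$-knots killed by $4$
when $n\geq3$?
\end{introque}

The proofs take place in the endomorphism ring of $M$ with its adjoint
involution. This method is due to Quebbemann, Scharlau and Schulte \cite{QSS}, and
was applied to knot modules by Bayer-Fluckiger, Kearton and Wilson \cite{BKW}. As
in First's work on systems of quadratic forms \cite[\S\S3--4]{First}, we encode a
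hyperbolic splitting by an idempotent and work modulo the radical. This replaces
an arbitrary Alexander module by a localized order in a semisimple algebra, where
weak approximation allows us to assemble local splittings into a global one.

Section~\ref{sec:prelim} fixes the definitions, and Section~\ref{sec:examples}
illustrates the theorems. Section~\ref{sec:orders} proves a local--global
principle for orders with involution, from which Theorem~\ref{TH:I} is derived in
Section~\ref{sec:proof-I}. The local invariants are constructed in
Section~\ref{sec:local}, and the remaining results are proved in
Section~\ref{sec:proof-II}.

\section{Preliminaries}\label{sec:prelim}

Fix $\veps\in\{\pm1\}$. We give $\Z[s]$ the involution $\bar s=1-s$ and put
\[
c=s(1-s),\qquad \Lambda=\Z[s,c^{-1}],\qquad t=1-s^{-1}.
\]
Then $\bar c=c$, $\bar t=t^{-1}$ and $\Lambda=\Z[t,t^{-1},(1-t)^{-1}]$. Unadorned
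tensor products are over $\Z$, and all homomorphisms and isometries of modules
commute with $s$.

Let $K$ be one of $\Z,\Z_p,\Q,\Q_p,\R$. We denote by $\catC(K)$ the category of
$K[s]$-modules $X$ such that
\begin{itemize}
\item $X$ is free of finite rank over $K$;
\item $X$ is killed by a monic polynomial in $\Z[s]$;
\item $c$ acts injectively on $X$, and bijectively if $K\neq\Z$.
\end{itemize}
The dual of $X$ is $X^*=\Hom_K(X,K)$, with $(s\phi)(x)=\phi((1-s)x)$. When
$K\neq\Z$, indecomposable objects have local endomorphism rings, so the
Krull--Schmidt theorem holds in $\catC(K)$.

A \emph{form over $K$} is an object $X\in\catC(K)$ with a unimodular
$\veps$-symmetric $K$-bilinear form $\beta$ satisfying
\begin{equation}\label{EQ:adj}
\beta(sx,y)=\beta(x,(1-s)y).
\end{equation}
We usually suppress $\beta$, and write $-X$ for $(X,-\beta)$ and $n\times X$ for
the orthogonal sum of $n$ copies of $X$. For a lattice $L$ in a form over $\Q$ or
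$\Q_p$, the dual lattice is denoted $L^\#$. Taking the Gram matrix $S$ of
$\beta(sx,y)$ identifies forms over $\Z$ with Seifert matrices of nonzero
determinant, i.e., integer matrices with $\det S\neq0$ and
$\det(S+\veps S^{\mathrm t})=\pm1$.

\medskip

A \emph{knot module} is a $\Lambda$-module of the form
$X=L[c^{-1}]\subseteq L\otimes\Q$ with $L\in\catC(\Z)$. Two $s$-stable lattices
$L,L'$ generate the same knot module exactly when $c^nL\subseteq L'$ and
$c^nL'\subseteq L$ for some $n$. This condition passes to the duals, so the knot
module $X^*:=L^*[c^{-1}]\subseteq(X\otimes\Q)^*$ depends only on $X$.

A \emph{knot form} is a knot module $M=L[c^{-1}]$ with the $\Q$-valued form
obtained from a form $L$ over $\Z$. The lattice $L$ is not part of the structure.
We have $M\cong M^*$, and the Alexander polynomial of $M$ is
$\Delta(T)=\det(1-(1-T)s\mid L)$. In particular, $\Delta(-1)=\det(1-2s\mid L)$.

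Trotter \cite{Trotter_S,Trotter_modules} showed that composition with a suitable
$\Q$-valued trace gives a bijection between isometry classes of Blanchfield
forms and of knot forms. It preserves the underlying module, orthogonal sums
and totally isotropic submodules. To obtain $L$ for a given knot, one applies
elementary reductions to a Seifert matrix until its determinant is nonzero.

\medskip

A knot form, or a form over $K$, is \emph{hyperbolic} if it is the direct sum of
two totally isotropic submodules. The standard example is $H(X)=X\oplus X^*$ with
\[
\beta((x,\phi),(y,\psi))=\psi(x)+\veps\phi(y).
\]
A splitting $M=X\oplus X'$ into totally isotropic submodules gives an isometry
$M\cong H(X)$. This is clear over $K$. For a knot form, the projections $L_1,L_2$
of $L$ generate $X$ and $X'$. Hence $(L_1\oplus L_2)^\#$ generates
$L^\#[c^{-1}]=M$, which shows that $\beta$ identifies $X'$ with $X^*$.

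Call two knot forms equivalent if they become isometric after adding a
hyperbolic form to each. The form $M\oplus-M$ is the direct sum of the graphs of
$1$ and $t$, so it is hyperbolic. The equivalence classes $[M]$ therefore form an
abelian group, and this is $\DW$. The groups $\DW(K)$ for $K\neq\Z$ are defined in
the same way.

A form over $\Q$ is \emph{metabolic} if it has a submodule $U$ with $U=U^\perp$.
Levine's group $G$ is the image of $\DW$ in the quotient of $\DW(\Q)$ by the
classes of metabolic forms \cite{Levine_groups,Levine_invariants}.

An idempotent $e$ in a ring with involution $(B,\sigma)$ is \emph{hyperbolic} if
$e+e^\sigma=1$. The endomorphism ring of a form carries the involution $\sigma$
defined by $\beta(ax,y)=\beta(x,a^\sigma y)$, and $s$ is a central element of it
with $s+s^\sigma=1$. For a knot form, this ring is $\End(M)=\End(L)[c^{-1}]$. An
idempotent endomorphism is hyperbolic exactly when its image and kernel are
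totally isotropic. Thus, \emph{a form is hyperbolic if and only if its
endomorphism ring contains a hyperbolic idempotent}.

\medskip

We now describe the completions. For $N\in\catC(\Q)$, write
\[
N\otimes\Z_p=N_p\oplus N'_p,
\]
where the eigenvalues of $c$ are $p$-adic units on the $\Q_p$-space $N_p$ and are
non-units on $N_p'$. We have $N'_p=0$ for almost all $p$. By Hensel's lemma, the
two projections are given by elements of $\Z_p[c]$. They therefore commute with
all endomorphisms, preserve all $s$-stable lattices, and are self-adjoint for
every form on $N$.

If $X=L[c^{-1}]$ is a knot module and $N=X\otimes\Q$, put
$X_p=(L\otimes\Z_p)\cap N_p$. The operator $c$ is invertible on $X_p$ and
nilpotent modulo $p$ on the complementary summand of $L\otimes\Z_p$, so
\begin{equation}\label{EQ:completion}
X\otimes\Z_p=X_p\oplus N'_p .
\end{equation}
Hence $X_p\in\catC(\Z_p)$ is the $p$-adic completion of $X$, and
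$(X^*)_p=(X_p)^*$.

If $M$ is a knot form and $V=M\otimes\Q$, then $M_p$ is a self-dual lattice in
$V_p$. The form $V'_p$ is always hyperbolic. Indeed, each eigenvalue of $s$ on it
reduces to $0$ or to $1$ in $\overline{\F}_p$, and the two corresponding summands
are totally isotropic by \eqref{EQ:adj}.

\begin{lem}\label{LM:patch}
Let $M$ be a knot form, let $V=M\otimes\Q$, and let $Y\subseteq V_p$ be an
$s$-stable self-dual $\Z_p$-lattice. Then there is a knot form $M'$ spanning $V$
with $M'_p=Y$ and $M'_\ell=M_\ell$ for all primes $\ell\neq p$.
\end{lem}

\begin{proof}
Write $M=L[c^{-1}]$ with $L=L^\#$. There is a unique lattice $L'\subseteq V$ which
agrees with $L$ away from $p$ and such that $L'\otimes\Z_p$ is obtained from
$L\otimes\Z_p$ by replacing the summand $M_p$ with $Y$. It is $s$-stable and
self-dual, since this holds at every prime. Take $M'=L'[c^{-1}]$.
\end{proof}

\section{Examples}\label{sec:examples}

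The three forms below are all hyperbolic over $\Q$, and they fail to be
hyperbolic for three different reasons. We use the results of later sections
freely.

For the first two, take $\veps=-1$. Let $F\in\Z[s]$ be monic of degree $2d$, with
$\bar F=F$ and $F(0)\neq0$. For $x\in\Z[s]/(F)$, let $\tau(x)$ be the coefficient
of $s^{2d-1}$ in the representative of degree less than $2d$. Then
$\beta(x,y)=\tau(x\bar y)$ is a form over $\Z$, and it defines a knot form $M_F$ on
$\Lambda/(F)$. If $F=\pm f\bar f$ with $f,\bar f$ coprime in $\Q[s]$, then
$M_F\otimes\Q=\ker f\oplus\ker\bar f$ is hyperbolic.

\begin{example}
Let $F=(s-2)(s+1)$, so that $\Delta=(2T-1)(2-T)$. This gives the Alexander module
of the stevedore knot. The module $Z=(M_F)_3$ is a local ring with residue field
$\F_3$, and so it is indecomposable. Its invariant $w_Z$ is the class of a
one-dimensional quadratic form over $\F_3$, which has order $4$. Thus $[M_F]$ has
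order $4$, and $4\times M_F$ is hyperbolic by Proposition~\ref{PR:multiples}.
\end{example}

\begin{example}
Let $F=(s^2+s-1)(s^2-3s+1)$. Then $\Delta=(1+T-T^2)(T^2+T-1)$ and $\Delta(-1)=1$,
so all the invariants $w_Z$ are parities. Since $F\equiv(s^2+s+1)^2$ modulo $2$,
the module $(M_F)_2$ is indecomposable. Hence $[M_F]$ has order $2$.
\end{example}

\begin{example}\label{EX:not-double}
Let $\veps$ be arbitrary. Let $V$ have a basis $u,u',v,v'$ of eigenvectors of $s$
with eigenvalues $2,-1,9,-8$, and let $\beta$ be the form with
$\beta(u,u')=\beta(v,v')=1$. Define a self-dual $s$-stable lattice $L\subseteq V$
as follows. Away from $5$ and $7$, it is spanned by the given basis. At $7$, it is
the sum of
\[
X=\Z_7(u+v)+7\Z_7v
\]
and the dual of $X$ in $\Q_7u'+\Q_7v'$. At $5$, it is the sum of
\[
Y=\Z_5(u+v')+5\Z_5v'
\]
and the dual of $Y$ in $\Q_5u'+\Q_5v$. All completions of $M=L[c^{-1}]$ are
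hyperbolic.

An idempotent $e\in\End(M)$ is diagonal, with entries
$e_u,e_{u'},e_v,e_{v'}\in\{0,1\}$. Since $c$ is invertible at $5$ and $7$, it
preserves $X$ and $Y$, which forces $e_v=e_u=e_{v'}$. A hyperbolic idempotent
would have $e_v+e_{v'}=1$. Hence $M$ is not hyperbolic, although $[M]=0$ by
Theorem~\ref{TH:II}.

It is stated in \cite{Orson_L} that stably hyperbolic Blanchfield forms are
hyperbolic. We do not use that statement, and since the present example conflicts
with it, we check directly that $[M]=0$. Add to $L$ a hyperbolic plane with basis
$w,w'$, eigenvalues $9,-8$ and $\beta(w,w')=1$. Define $e$ by
\begin{align*}
eu&=u, & ev&=15(v-w), & ew&=14(v-w),\\
eu'&=0, & ev'&=-14(v'+w'), & ew'&=15(v'+w').
\end{align*}
Then $e^2=e$ and $e+e^\sigma=1$. Both $e$ and $e^\sigma=1-e$ preserve
$X\oplus\Z_7w$ and $Y\oplus\Z_5w'$, hence also their duals. Thus $e$ preserves
the enlarged lattice, which is therefore hyperbolic.
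\end{example}

\section{Orders with Involution}\label{sec:orders}

Let $(A,\sigma)$ be a finite-dimensional $\Q$-algebra with involution and let
$\Gamma$ be a $\sigma$-stable $\Z$-order in $A$. Suppose that $\Gamma$ contains a
central element $s$ such that $s+s^\sigma=1$ and $c=ss^\sigma$ is invertible in
$A$. Write $\Gamma_c=\Gamma[c^{-1}]$. An element $g$ of $A$, or of
$A\otimes\Z_p=A\otimes_\Q\Q_p$, is \emph{unitary} if $g^\sigma g=1$. This section
is devoted to the following result.

\begin{thm}\label{TH:orders}
Let $e_0\in A$ be a hyperbolic idempotent. Assume that for every prime $p$, there
is a unitary $g_p\in A\otimes\Z_p$ with $g_pe_0g_p^{-1}\in\Gamma_c\otimes\Z_p$.
Then $\Gamma_c$ contains a hyperbolic idempotent.
\end{thm}

We need three lemmas. The first is a version of \cite[Lemma~3.6]{First} in which
$s$ plays the role of $\frac12$.

\begin{lem}\label{LM:lift}
Let $(B,\sigma)$ be a ring with involution having a central element $s$ with
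$s+s^\sigma=1$. Let $I$ be a $\sigma$-stable ideal such that $B$ is $I$-adically
complete, e.g., a nilpotent one. Then every hyperbolic idempotent of $B/I$ lifts
to a hyperbolic idempotent of $B$.
\end{lem}

\begin{proof}
Take any lift $x$. After replacing it with $x-s(x+x^\sigma-1)$, we have
$x^\sigma=1-x$ and $x^2-x\in I$. The polynomial $P(x)=3x^2-2x^3$ satisfies
\[
P(1-x)=1-P(x),\qquad P(x)-x=(x^2-x)(1-2x),
\]
and $P(x)^2-P(x)$ is a multiple of $(x^2-x)^2$. The sequence
$x,P(x),P(P(x)),\dots$ therefore converges to the required lift.
\end{proof}

\begin{lem}\label{LM:summand}
Let $(B,\sigma)$ and $s$ be as in Lemma~\ref{LM:lift}. If $f\in B$ satisfies
$f^\sigma f=0$ and $(1-f)(1-f^\sigma)=0$, then $e=f-sff^\sigma$ is a hyperbolic
idempotent.
\end{lem}

\begin{proof}
We have $e+e^\sigma=f+f^\sigma-ff^\sigma=1$. Since $e\in fB$, we also have
$e^\sigma e=0$. Hence $e=(e+e^\sigma)e=e^2$.
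\end{proof}

The third lemma is the usual weak approximation by the Cayley transform.

\begin{lem}\label{LM:approx}
Let $S$ be a nonempty finite set of primes. Any family of unitary elements
$g_p\in A\otimes\Z_p$, $p\in S$, can be approximated simultaneously by a unitary
element of $A$.
\end{lem}

\begin{proof}
The central element $\delta=2s-1$ satisfies $\delta^\sigma=-\delta$. It is
invertible in $A$, because $s$ is integral over $\Z$. For almost all $r\in\Q$, the
element $z=(r+\delta)(r-\delta)^{-1}$ is defined, central and unitary, and
\[
(r-\delta)(z+g_p)=r(1+g_p)+\delta(1-g_p).
\]
Since $g_p$ and $\delta$ commute, the eigenvalues of the right-hand side have the
form $r(1+\gamma)+d(1-\gamma)$, where $\gamma$ is an eigenvalue of $g_p$ and
$d\neq0$ is one of $\delta$. None of these vanishes identically in $r$. We can
therefore choose $r$ such that $1+h_p$ is invertible for all $p\in S$, where
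$h_p=z^{-1}g_p$.

Now $x_p=(1-h_p)(1+h_p)^{-1}$ satisfies $x_p^\sigma=-x_p$ and
$h_p=(1-x_p)(1+x_p)^{-1}$. Approximate the $x_p$ by an element $x$ of the
$\Q$-vector space $\{a\in A: a^\sigma=-a\}$. Then $z(1-x)(1+x)^{-1}$ is unitary and
approximates the $g_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:orders}]
The hypotheses pass to $A/\Jac A$ and the image of $\Gamma$ in it. The ideal
$\Gamma_c\cap\Jac A$ is nilpotent and $\sigma$-stable, so by Lemma~\ref{LM:lift},
we may assume that $A$ is semisimple.

The order $\Gamma$ then has finite index in a maximal order. Hence there is a
nonempty finite set of primes $S$ such that, for $p\notin S$, the order
$\Gamma\otimes\Z_p$ is maximal and contains $c^{-1}$. Maximal orders are
hereditary, so every lattice over such an order is projective; see
\cite[\S\S10, 11, 21]{Reiner} for these facts.

The subgroup $\Gamma_c\otimes\Z_p$ is open in $A\otimes\Z_p$. By
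Lemma~\ref{LM:approx}, there is a unitary $g\in A$ such that the hyperbolic
idempotent $e=ge_0g^{-1}$ lies in $\Gamma_c\otimes\Z_p$ for all $p\in S$. It may
have denominators at other primes, and we remove them by changing its kernel.

Put $I=eA\cap\Gamma_c$ and consider the sequence of right $\Gamma_c$-modules
\begin{equation}\label{EQ:sequence}
0\to I\to\Gamma_c\to\Gamma_c/I\to0 .
\end{equation}
By flatness, $I\otimes\Z_p=e(A\otimes\Z_p)\cap(\Gamma_c\otimes\Z_p)$. If $p\in S$,
this equals $e(\Gamma_c\otimes\Z_p)$, which is a direct summand. If $p\notin S$,
then $(\Gamma_c/I)\otimes\Z_p$ is a lattice over the maximal order
$\Gamma\otimes\Z_p$, and so is projective. Thus \eqref{EQ:sequence} splits after
tensoring with $\Z_p$, for every $p$.

The ring $\Gamma_c$ is noetherian, so $\Ext^1_{\Gamma_c}(\Gamma_c/I,I)$ commutes
with the flat base change $\Z\to\Z_p$. An element of an abelian group which
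vanishes after tensoring with every $\Z_p$ is zero. Consequently,
\eqref{EQ:sequence} splits, and $I=f\Gamma_c$ for an idempotent $f\in\Gamma_c$.

We have $fA=eA$, that is, $ef=f$ and $fe=e$. The first equality gives
$f^\sigma f=f^\sigma e^\sigma ef=0$. The second gives $e^\sigma(1-f^\sigma)=0$, so
$1-f^\sigma=e(1-f^\sigma)$, and therefore $(1-f)(1-f^\sigma)=0$.
Lemma~\ref{LM:summand} now produces a hyperbolic idempotent in $\Gamma_c$.
\end{proof}

\section{Proof of Theorem~\ref{TH:I}}\label{sec:proof-I}

We prove Theorem~\ref{TH:I} together with a third condition, which is needed in
Section~\ref{sec:proof-II}.

\begin{thm}\label{TH:refined}
Conditions (a) and (b) of Theorem~\ref{TH:I} are equivalent to each other and to:
\begin{enumerate}
\item[(c)] $M_\R$ and all the $M_p$ are hyperbolic, and there are $N\in\catC(\Q)$
and, for every prime $p$, a module $X^{(p)}\in\catC(\Z_p)$ such that
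\[
M_p\cong X^{(p)}\oplus(X^{(p)})^*\qquad\text{and}\qquad X^{(p)}\otimes\Q\cong N_p
\]
as modules.
\end{enumerate}
\end{thm}

\begin{lem}\label{LM:exchange}
Let $K\neq\Z$ and $X,Y\in\catC(K)$. If the modules $X\oplus X^*$ and $Y\oplus Y^*$
are isomorphic, then the forms $H(X)$ and $H(Y)$ are isometric.
\end{lem}

\begin{proof}
The construction $H$ is additive, and $H(Z)\cong H(Z^*)$. Hence $H(X)$ depends only
on the number of indecomposable summands of $X$ belonging to each unordered pair
$\{Z,Z^*\}$ of isomorphism classes. By the Krull--Schmidt theorem, these numbers
are determined by $X\oplus X^*$.
\end{proof}

\begin{lem}\label{LM:Hasse}
Let $M$ be a knot form. If $M_\R$ and all the $M_p$ are hyperbolic, then so is
$V=M\otimes\Q$.
\end{lem}

\begin{proof}
Since $V'_p$ is hyperbolic, $V$ becomes hyperbolic over every completion of $\Q$.
Let $A=\End(V)$. The module $V$ is a sum of modules $\Q[s]/(\mu^k)$ with $\mu$
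irreducible, so $A/\Jac A$ is a product of matrix algebras $\mathrm M_n(E)$ with
$E=\Q[s]/(\mu)$. By Lemma~\ref{LM:lift}, it suffices to find a hyperbolic
idempotent in this product. In a pair of factors exchanged by $\sigma$, we take
$(1,0)$.

On a factor preserved by $\sigma$, the involution is nontrivial on $E$, because
$2s\neq1$. It is therefore adjoint to an $n$-dimensional hermitian form $h$ over
$E$. Let $E_0$ be the fixed field. The hyperbolic idempotents over the completions
show that $h$ is hyperbolic at every place of $E_0$ which does not split in $E$.
Such places exist, so $n$ is even. Landherr's theorem
\cite[Chapter~10, \S6]{Scharlau} says that two hermitian forms of equal dimension
over $E$ which are isometric at all these places are isometric. Hence $h$ is
hyperbolic, and the factor contains a hyperbolic idempotent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:refined}]
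The implication (a)$\implies$(b) is clear. If (b) holds and $M\cong X\oplus X^*$,
then (c) holds with $N=X\otimes\Q$ and $X^{(p)}=X_p$.

Assume (c). Write $M=L[c^{-1}]$ with $L=L^\#$, and put $V=M\otimes\Q$, $A=\End(V)$
and $\Gamma=\End(L)$, so that $\Gamma_c=\End(M)$. The form $V$ is hyperbolic by
Lemma~\ref{LM:Hasse}. For large $p$, the modules $V$ and $N\oplus N^*$ become
isomorphic over $\Q_p$, so they have the same rational canonical form and are
isomorphic over $\Q$. By Lemma~\ref{LM:exchange}, we may identify $V$ with $H(N)$.
Let $e_0\in A$ be the projection onto $N$ along $N^*$.

Fix $p$. By Lemma~\ref{LM:exchange} again, $M_p\cong H(X^{(p)})$. We now have two
descriptions of $V_p$, as $H(N_p)$ and as $H(X^{(p)}\otimes\Q)$. An isomorphism
$\phi:N_p\to X^{(p)}\otimes\Q$ gives an isometry $\phi\oplus(\phi^*)^{-1}$ from the
first to the second. Extend it by the identity of $V'_p$ to a unitary element
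$g_p\in A\otimes\Z_p$.

The idempotent $e_p=g_pe_0g_p^{-1}$ preserves $M_p$ and $V'_p$. By
\eqref{EQ:completion}, it preserves $M\otimes\Z_p=(L\otimes\Z_p)[c^{-1}]$. Thus
$c^ne_p\in\End(L\otimes\Z_p)=\Gamma\otimes\Z_p$ for some $n$, which means that
$e_p\in\Gamma_c\otimes\Z_p$. By Theorem~\ref{TH:orders}, $\End(M)$ contains a
hyperbolic idempotent, and (a) follows.
\end{proof}

\begin{prp}\label{PR:decidable}
There is an algorithm which, given a form $L$ over $\Z$, decides whether the knot
form $M=L[c^{-1}]$ is hyperbolic.
\end{prp}

\begin{proof}
Keep the above notation. If $M$ is hyperbolic, then a search through $\Gamma_c$
finds a hyperbolic idempotent. We describe a second procedure, which halts exactly
when $M$ is not hyperbolic.

From the rational canonical form of $s$, list the finitely many $N\in\catC(\Q)$
with $N\oplus N^*\cong V$. For a place $v$ of $\Q$, let $P(N,v)$ be the following
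statement: there is an isometry from $H(N)$ to $V$ over $\Q_v$ such that, if
$v=p$ is finite, the resulting projection onto $N$ lies in $\Gamma_c\otimes\Z_p$.
By Theorem~\ref{TH:refined}, $M$ is hyperbolic if and only if some $N$ satisfies
$P(N,v)$ for all $v$.

Let $r$ be the rank of $L$. An element $a\in A\otimes\Z_p$ lies in
$\Gamma_c\otimes\Z_p$ if and only if there is a central idempotent
$\iota\in\Gamma\otimes\Z_p$ with
\[
a\iota\in\Gamma\otimes\Z_p\qquad\text{and}\qquad
c^r(1-\iota)\in p(\Gamma\otimes\Z_p).
\]
For necessity, let $\iota$ be the projection onto $V_p$. For sufficiency, note that
the second condition puts $p^{-1}(1-\iota)$ in $\Gamma_c\otimes\Z_p$.

Thus $P(N,v)$ is an explicit first-order sentence about $\R$ or about the valued
field $\Q_p$. These fields have decidable theories \cite{Tarski,AK}. The second
procedure tests the places one after another, and stops when every $N$ has failed
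at some place.
\end{proof}

\section{Local Invariants}\label{sec:local}

In this section, $K\neq\Z$. We classify the forms over $K$ up to hyperbolic
summands. The result is a case of the theory of Quebbemann, Scharlau and Schulte
\cite{QSS}, and over fields it goes back to Milnor \cite{Milnor}. We give the
argument in order to define the invariants and to include $K=\Z_2$.

Let $Z\in\catC(K)$ be indecomposable, and let $k_Z=\End(Z)/\Jac\End(Z)$. This is a
field: if $K$ is a field, then $Z$ is cyclic, and if $K=\Z_p$, then $k_Z$ is a
finite division ring. For $X\in\catC(K)$, put
\[
X(Z)=\Hom(Z,X)/\{f : gf\in\Jac\End(Z)\text{ for all }g\in\Hom(X,Z)\}.
\]
By the Krull--Schmidt theorem, $X(Z)$ is a $k_Z$-vector space whose dimension is
the multiplicity of $Z$ in $X$, and
\begin{equation}\label{EQ:semisimple}
\End(X)/\Jac\End(X)\cong\prod_Z\End_{k_Z}(X(Z)).
\end{equation}

Suppose that $Z\cong Z^*$. Then $Z$ has a unimodular bilinear form $\gamma$
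satisfying \eqref{EQ:adj}, and
\[
\gamma(x,y)=\bigl[\gamma(sx,y)+\gamma(sy,x)\bigr]
+\bigl[\gamma((1-s)x,y)-\gamma(y,(1-s)x)\bigr].
\]
As $\End(Z)$ is local, one of the two brackets is unimodular. The first is
symmetric, and the second is a skew-symmetric form composed with the automorphism
$1-s$. We may therefore fix a sign $\veps_Z$ and a unimodular $\veps_Z$-symmetric
form $\beta_Z$ on $Z$ satisfying \eqref{EQ:adj}. It induces an involution $\sigma$
on $\End(Z)$ and on $k_Z$. Let $W_Z$ be the Witt group of
$\veps\veps_Z$-hermitian forms over $(k_Z,\sigma)$.

If $\sigma$ is trivial on $k_Z$, then $2s=1$ in $k_Z$, so the characteristic of
$k_Z$ is not $2$. Hence, in all cases, a form representing $0$ in $W_Z$ is
hyperbolic.

Given a form $(X,\beta)$ over $K$ and $f\in\Hom(Z,X)$, define
$f^\dagger\in\Hom(X,Z)$ by $\beta(fz,x)=\beta_Z(z,f^\dagger x)$. The map
$f\mapsto f^\dagger$ is bijective, and
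$(f^\dagger g)^\sigma=\veps\veps_Z\,g^\dagger f$. Thus $(f,g)\mapsto f^\dagger g$
induces a nondegenerate $\veps\veps_Z$-hermitian form on $X(Z)$. We denote its
class by
\[
w_Z(X)\in W_Z .
\]
It is additive on orthogonal sums. For $a\in\End(X)$, we have
$(af)^\dagger g=f^\dagger a^\sigma g$. The involution of $\End(X)$ therefore induces
the adjoint involution on the factor $\End_{k_Z}(X(Z))$ of \eqref{EQ:semisimple}.

\begin{prp}\label{PR:local}
A form $X$ over $K$ is hyperbolic if and only if $w_Z(X)=0$ for all self-dual
indecomposable $Z\in\catC(K)$. The maps $w_Z$ define an isomorphism
$\DW(K)\cong\bigoplus_ZW_Z$.
\end{prp}

\begin{proof}
The ring $\End(X)$ is complete with respect to its radical. By
Lemma~\ref{LM:lift}, $X$ is hyperbolic exactly when the ring
\eqref{EQ:semisimple} has a hyperbolic idempotent. If an idempotent $e\in\End(X)$
has image isomorphic to $Z$, then $e^\sigma$ has image isomorphic to $Z^*$. So
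$\sigma$ exchanges the factors of $Z$ and $Z^*$, and when $Z\not\cong Z^*$, their
product contains the hyperbolic idempotent $(1,0)$. When $Z\cong Z^*$, the factor
has a hyperbolic idempotent exactly when $X(Z)$ is hyperbolic. This proves the
first claim, and shows that $\DW(K)\to\bigoplus_ZW_Z$ is well-defined and
injective.

Each nonzero $W_Z$ is generated by one-dimensional forms $\langle a\rangle$ with
$a^\sigma=\eta a$, where $\eta=\veps\veps_Z$. Lift $a$ to $b\in\End(Z)$ and put
$b'=sb+\eta(1-s)b^\sigma$. Then $b'$ also lifts $a$, and $b'^\sigma=\eta b'$. The
form $\beta_Z(x,b'y)$ on $Z$ is $\veps$-symmetric and unimodular. Its invariant
$w_Z$ is $\langle a\rangle$ and its other invariants vanish, which proves
surjectivity.
\end{proof}

\begin{remark}\label{RM:types}
The groups $W_Z$ are as follows.

(i) For $K=\Q$, the self-dual indecomposables are the modules
$Z=\Q[s]/(\lambda^k)$, with $\lambda$ as in the introduction and $k\geq1$. Here,
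$W_Z\cong W(E_\lambda)$, and we write $w_{\lambda,k}$ for $w_Z$.

(ii) For $K=\R$, they are the modules $\R[s]/(\mu^k)$, where $\mu$ is irreducible
quadratic and its roots are algebraic integers of real part $\frac12$. The last
condition says that the eigenvalues of $t$ lie on the unit circle. Here,
$k_Z=\mathbb C$ and $W_Z\cong\Z$. The integers $w_Z(M_\R)$ are the
\emph{signatures} of the knot form $M$.

(iii) For $K=\Z_p$, the field $k_Z$ is finite, and there are three cases.
\begin{itemize}
\item If $\sigma$ is nontrivial on $k_Z$, then $W_Z=\Z/2$, and $w_Z(X)$ is the
parity of the multiplicity of $Z$ in $X$.
\item If $\sigma$ is trivial and $\veps_Z=-\veps$, then $W_Z=0$.
\item If $\sigma$ is trivial and $\veps_Z=\veps$, then $W_Z$ is the Witt group of
quadratic forms over $k_Z$. It is $\Z/4$ when $|k_Z|\equiv3\pmod4$, and
$(\Z/2)^2$ when $|k_Z|\equiv1\pmod4$.
\end{itemize}
In the last two cases, $2s-1$ is not invertible on $Z$. Such a $Z$ can be a summand
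of $M_p$ only if $p\mid\Delta(-1)$.
\end{remark}

\section{Proof of Theorems~\ref{TH:II} and~\ref{TH:III}}\label{sec:proof-II}

Theorem~\ref{TH:II} will follow once we show that condition (c) of
Theorem~\ref{TH:refined} can be arranged by adding a hyperbolic form. The form to
be added comes from the next lemma.

\begin{lem}\label{LM:split-module}
For every $V\in\catC(\Q)$, there is a knot module $Y$ with $Y\otimes\Q\cong V$
such that each $Y_p$ is a direct sum of modules which remain indecomposable over
$\Q_p$.
\end{lem}

\begin{proof}
We may assume that $V=\Q[s]/(\mu^k)$ with $\mu\in\Z[s]$ monic and irreducible. Let
$\alpha$ be a root of $\mu$, and let $\mathcal O$ be the ring of integers of
$\Q(\alpha)$. Let $s$ act on $L=\mathcal O[x]/(x^k)$ as $\alpha+x$. Since
$\mu'(\alpha)\neq0$, the minimal polynomial of $s$ is $\mu^k$, and comparing
dimensions gives $L\otimes\Q\cong V$.

The module $L\otimes\Z_p$ is the sum of the modules
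$\mathcal O_{\mathfrak p}[x]/(x^k)$, where $\mathcal O_{\mathfrak p}$ runs over the
completions of $\mathcal O$ above $p$. The fraction field of
$\mathcal O_{\mathfrak p}$ is generated by $\alpha$ over $\Q_p$, so the same
argument shows that each of these modules is indecomposable over $\Q_p$. Take
$Y=L[c^{-1}]$. Then $Y_p$ is the sum of those for which $\alpha(1-\alpha)$ is a
unit at $\mathfrak p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:II}]
The invariants are homomorphisms on $\DW$, so we need to show that $[M]=0$ if they
all vanish on $M$. In this case, $M_\R$ and all the $M_p$ are hyperbolic by
Proposition~\ref{PR:local}. By Lemma~\ref{LM:Hasse}, $V=M\otimes\Q$ is isometric to
$H(N)$ for some $N$. Choose $Y$ for $V$ as in Lemma~\ref{LM:split-module}. We claim
that $M\oplus H(Y)$ satisfies condition (c), with $N\oplus V$ in place of $N$.

Its completions are hyperbolic. Fix $p$ and write $M_p\cong H(X)$. We compute in
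the free abelian group on the isomorphism classes of indecomposable objects of
$\catC(\Q_p)$, on which duality acts by permuting the basis. Put
\[
d=[X\otimes\Q]-[N_p].
\]
Then $d+d^*=[V_p]-[V_p]=0$. Let $d_+$ be obtained from $d$ by discarding the
negative coefficients. We have
\[
d=d_+-d_+^*\qquad\text{and}\qquad 0\leq d_+\leq[X\otimes\Q]\leq[V_p].
\]
By the choice of $Y$, there is a decomposition $Y_p=Y'\oplus Y''$ with
$[Y''\otimes\Q]=d_+$. Set
\[
X^{(p)}=X\oplus Y'\oplus(Y'')^*.
\]
Then $X^{(p)}\oplus(X^{(p)})^*\cong M_p\oplus Y_p\oplus Y_p^*$, and
\[
[X^{(p)}\otimes\Q]=([N_p]+d)+([V_p]-d_+)+d_+^*=[N_p]+[V_p].
\]
This proves the claim. By Theorem~\ref{TH:refined}, $M\oplus H(Y)$ is hyperbolic,
so $[M]=0$.
\end{proof}

\begin{prp}\label{PR:multiples}
A knot form $M$ has a hyperbolic multiple $n\times M$, $n\geq1$, if and only if its
signatures vanish. In this case, $4\times M$ is hyperbolic, and the least possible
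$n$ is $1$, $2$ or $4$. It is $4$ exactly when some $w_Z(M_p)$ has order $4$.
\end{prp}

\begin{proof}
The vanishing of the signatures is clearly necessary. If they vanish, then
$4[M]=0$ by Theorem~\ref{TH:II} and Remark~\ref{RM:types}(iii).

For even $n$, the module $M^n\cong M^{n/2}\oplus(M^{n/2})^*$ is a double. By
Theorem~\ref{TH:I} and Proposition~\ref{PR:local}, $n\times M$ is then hyperbolic if
and only if $n[M]=0$. In particular, $4\times M$ is hyperbolic. If $2[M]=0$, then
the least $n$ is $1$ or $2$. Otherwise, $[M]$ has order $4$ and the least $n$ is
$4$. By Theorem~\ref{TH:II}, this occurs exactly when some $w_Z(M_p)$ has order $4$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CR:knots}]
Connected sums of simple knots are simple, and their knot forms are the orthogonal
sums. By \cite{Sumners,Kearton}, a simple knot with $q\geq3$ is doubly slice if and
only if its knot form is hyperbolic. Parts (ii) and (iii) are now
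Propositions~\ref{PR:decidable} and~\ref{PR:multiples}, and the criterion in (i)
follows from Theorem~\ref{TH:I} and Proposition~\ref{PR:local}. If
$\Delta(-1)=\pm1$, then the $w_Z(M_p)$ are parities of multiplicities of self-dual
summands, and these multiplicities are even when $M$ is a double.
\end{proof}

For Theorem~\ref{TH:III}, we need two standard facts about metabolic forms; compare
\cite{Levine_groups,Levine_invariants}.

\begin{lem}\label{LM:metabolic}
Let $V$ be a form over $\Q$.
\begin{enumerate}[label=(\roman*)]
\item If $V$ is metabolic, then $V=M\otimes\Q$ for some knot form $M$.
\item If the module $V$ is semisimple and $V$ has the same class in $\DW(\Q)$ as a
metabolic form, then $V$ is hyperbolic.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $U=U^\perp$ be a submodule, and choose an $s$-stable lattice $L_0$ with
$L_0\subseteq L_0^\#$. The subgroup $Q=U\cap L_0^\#$ is a direct summand of
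$L_0^\#$, so the vectors pairing integrally with $Q$ are those in $U+L_0$. Hence
$L=L_0+Q$ satisfies $L^\#=L_0^\#\cap(U+L_0)=L$. Take $M=L[c^{-1}]$.

(ii) For some $N$, the form $V\oplus H(N)$ has a submodule $U_1=U_1^\perp$. The
projection $U$ of $U_1\cap(V\oplus N)$ to $V$ then satisfies $U=U^\perp$ in $V$. As
$V$ is semisimple, $U$ is the image of an idempotent $f\in\End(V)$. We have
$\im(1-f^\sigma)=\ker f^\sigma=U^\perp=U$, so $f^\sigma f=0$ and
$(1-f)(1-f^\sigma)=0$. Apply Lemma~\ref{LM:summand}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:III}]
Let
\[
\Phi:\DW\to G\oplus\bigoplus_\lambda\bigoplus_{k\geq2}W(E_\lambda)
\]
be given by the natural map to $G$ and the invariants $w_{\lambda,k}(M\otimes\Q)$.

We first show that $\Phi$ is onto. Since $\DW\to G$ is onto, it suffices to realize
each one-dimensional class in a single summand $W(E_\lambda)$, with all other
coordinates zero. By the proof of Proposition~\ref{PR:local}, this class is the
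invariant of a form on $Z=\Q[s]/(\lambda^k)$. The submodule
$U=\lambda^{\lceil k/2\rceil}Z$ has $U^\perp=\lambda^{\lfloor k/2\rfloor}Z$, so the
induced form $Z'=U^\perp/U$ is killed by $\lambda$. The form $Z\oplus-Z'$ is
metabolic, as shown by the submodule $\{(x,x+U):x\in U^\perp\}$. By
Lemma~\ref{LM:metabolic}(i), it comes from a knot form, and this knot form has the
required image.

Next, we have $\ker\Phi=\ker(\DW\to\DW(\Q))$. One inclusion is clear. If
$\Phi([M])=0$, then by Proposition~\ref{PR:local} and its proof, $M\otimes\Q$ has
the same class in $\DW(\Q)$ as a form on a semisimple module. It also has the class
of a metabolic form, so this class is $0$ by Lemma~\ref{LM:metabolic}(ii).

Let $[M]$ lie in this kernel, with $M=L[c^{-1}]$. By Proposition~\ref{PR:local},
$\End(M\otimes\Q)$ has a hyperbolic idempotent. It preserves $L\otimes\Z_p$ for
almost all $p$, so $[M]\mapsto([M_p])_p$ maps $\ker\Phi$ into $\bigoplus_pT_p$.
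This map is injective by Theorem~\ref{TH:II}.

To see that it is onto, let $X$ be a form over $\Z_p$ whose class is in $T_p$, and
write $X\otimes\Q\cong H(U)$. The module $U$ is killed by a monic polynomial in
$\Z[s]$, and the eigenvalues of $c$ on it are units. Hence there is $N\in\catC(\Q)$
with $N_p\cong U\oplus U_1$ for some $U_1$. Choose a knot module $Y$ spanning $N$
and an $s$-stable $\Z_p$-lattice $X_1$ spanning $U_1$. Then $X\oplus H(X_1)$ is a
self-dual lattice in $H(N_p)$. Lemma~\ref{LM:patch}, applied to $H(Y)$, gives a
knot form which has this completion at $p$ and is hyperbolic over $\Q$ and at all
other primes. This establishes the exact sequence.

It remains to find the isomorphism types. Let $D$ be $\DW$ or the kernel of
$\DW\to G$. It is countable. Let $D_0$ be the subgroup on which all signatures
vanish. A form has only finitely many nonzero signatures, so $D/D_0$ is a subgroup
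of a free abelian group, and hence is free. By Proposition~\ref{PR:multiples},
$4D_0=0$, so $D_0$ is a direct sum of cyclic groups by Pr\"ufer's theorem. Thus
\[
D\cong\Z^{(a)}\oplus(\Z/2)^{(b)}\oplus(\Z/4)^{(b')}
\]
for countable cardinals $a,b,b'$, and we must show that all three are infinite.

For a nonsquare integer $m\equiv1\pmod4$, let
$\lambda_m=s^2-s+\frac{1-m}{4}$, so that $E_{\lambda_m}=\Q(\sqrt m)$. Choose a form
on $\Q[s]/(\lambda_m^2)$. It is metabolic, so it comes from a knot form whose class
$x_m$ lies in $D$. This knot form has $\Delta(-1)=m^2$. The invariant
$w_{\lambda_m,2}(x_m)$ is one-dimensional, and all other rational invariants of
$x_m$ vanish. We use three infinite families of values of $m$.
\begin{itemize}
\item If $m<0$, then $w_{\lambda_m,2}(x_m)$ has infinite order. These $x_m$ are
linearly independent over $\Z$, so $a$ is infinite.
\item If $m=3\ell$ for a prime $\ell>3$ with $\ell\equiv3\pmod4$, then the roots of
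$\lambda_m$ are real, so $x_m\in D_0$. Since $-1$ is not a norm from $\Q(\sqrt m)$,
even $3$-adically, we have $2w_{\lambda_m,2}(x_m)\neq0$. Hence $2D_0$ is infinite,
and so is $b'$.
\item If $m>0$ is a prime, then again $x_m\in D_0$. The only prime dividing
$\Delta(-1)$ is $m\equiv1\pmod4$, so $2x_m=0$ by Remark~\ref{RM:types}(iii) and
Theorem~\ref{TH:II}. The parities of the dimensions of the $w_{\lambda_m,2}$ show
that these elements of order $2$ are linearly independent in $D_0/2D_0$. Hence $b$
is infinite.\qedhere
\end{itemize}
\end{proof}

\end{document}
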